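\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ic}{\mathbf{IC}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}

\title{Decomposition numbers and monodromy on Morse groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Vilonen and Williamson \cite{VW} proved that the multiplicities in the characteristic cycle of an intersection cohomology complex bound its decomposition numbers modulo every prime. This explains why early examples of Schubert varieties with non-trivial decomposition numbers were already known from \cite{KT,KSa} to have reducible characteristic variety. The inequality has since been used to detect further examples \cite{W1,FG}. The bound is the rank of a Morse group. It does not depend on the prime, and it can never show that a decomposition number is non-zero.

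Here we replace the inequality by an equality. We equip the Morse group with explicit monodromy operators, defined in characteristic zero, and prove that the decomposition numbers are Jordan--H\"older multiplicities in its reduction modulo $p$ (Theorem \ref{main}). There is no hypothesis on the singularity, the local system or the prime, and the theorem of \cite{VW} follows by counting dimensions. For conical singularities the usual monodromy of the Morse local system is enough (Theorem \ref{cone}).

We also obtain lower bounds. For a centrally symmetric singularity with self-dual coefficients, the difference between the multiplicity and the total decomposition number at $p=2$ is even (Theorem \ref{parity}). For cones of either parity of dimension we determine exactly which multiplicities force reducibility modulo some prime. On cominuscule flag varieties we show that the inequality of \cite{VW} is an equality at $p=2$.

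Several ideas come from earlier work. Juteau \cite{J2} used the Fourier transform to compare the decomposition numbers of a nilpotent cone with those of the Weyl group, and Lemma \ref{fourier} is his argument for an arbitrary vector bundle. Braden \cite{Bra} used the same transform to study Morse local systems of conical singularities over $\Q$. The twisted Radon transform below goes back to Brylinski \cite{Bry} and Katz \cite{Ka1}, and Lemma \ref{summand} is modelled on the local monodromy of middle convolution \cite{Ka2}. For smooth projective varieties, the relation between invariant vanishing cycles and the hard Lefschetz theorem is in \cite[\S4.3]{D}. Theorem \ref{parity} is a geometric analogue of Fong's lemma \cite{F} on self-dual modules in characteristic $2$. Its proof uses Steenrod's equivariant square, in the spirit of Smith theory for sheaves \cite{T}.

The results are stated in section 2 and proved in section 3. Section 4 gives examples. They show that the hypotheses in Theorems \ref{cone} and \ref{parity} cannot be dropped, and that in general the multiplicity alone gives no better bound than that of \cite{VW}.

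\section{Statement of the theorems}

Let $X=\bigsqcup_{\lambda\in\Lambda}X_\lambda$ be a smooth complex variety with an algebraic Whitney stratification by connected strata. Unless stated otherwise, perverse sheaves on $X$ are $\Lambda$-constructible. Fix strata $X_\lambda$, $X_\mu$ and a local system $\cL$ of free $\Z$-modules of finite rank on $X_\lambda$. Put
\[
s=\dim X_\mu,\qquad \cF=\ic(\overline{X_\lambda},\cL),\qquad \cF_k=\cF\otimes^L_\Z k .
\]
Let $m$ be the multiplicity of $\overline{T^*_{X_\mu}X}$ in the characteristic cycle of $\cF_\C$. For an irreducible $\F_p$-local system $\cM$ on $X_\mu$ put
\[
d^p_\cM=[\cF_{\F_p}:\ic(\overline{X_\mu},\cM)].
\]
In this notation \cite[Theorem 2.1]{VW} says that $\rk\cM\cdot d^p_\cM\le m$.

The Morse groups $A_\xi(P)$ of a perverse sheaf $P$ form a local system $\cA(P)$ on the set of non-degenerate covectors $\xi\in T^*_{X_\mu}X$; see \S\ref{morse}. Write $\pi$ for the projection from this set to $X_\mu$. The local system $\cA(\cF)$ is free of rank $m$ over $\Z$.

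We now define the operators. Neither $m$ nor $d^p_\cM$ changes when $X$ is replaced by a Zariski open subset meeting $X_\mu$. For this construction we may therefore take $X$ to be closed in a vector space $N\ne0$. Let $N'$ be the space of affine-linear functions on $N$. Choose a morphism $\rho:X\to B=\C^s$ whose restriction to $X_\mu$ is dominant.

Let $\Z(q)$ be the localization of $\Z[q]$ at all polynomials whose coefficients have greatest common divisor $1$. It is a principal ideal domain whose residue fields at maximal ideals are the fields $\F_p(q)$. Let $\cK$ be the rank one $\Z(q)$-local system on $\C^*$ with monodromy $q$. For $P$ with coefficients in $\Z$ or $\F_p$, consider the groups
\begin{equation}\label{radon}
H_c^{-s}\big(\rho^{-1}(b)\setminus f^{-1}(0);\,P\otimes_\Z f^*\cK\big),\qquad (b,f)\in B\times N'.
\end{equation}
By generic topological triviality \cite{V}, these groups and their analogues in other degrees form local systems on a dense Zariski open set $U\subset B\times N'$, which can be chosen independently of $P$.

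Take a general point $x\in X_\mu$ and a general $\ell\in N'$ vanishing at $x$. Near $x$ the fibre of $\rho$ is a normal slice to $X_\mu$, and the restriction of $d\ell$ to it determines a non-degenerate covector $\xi$. For small $\epsilon>0$ let $\gamma$ be the positively oriented loop
\[
t\mapsto(\rho(x),\ell-t)\in U,\qquad |t|=\epsilon .
\]
Let $\Gamma=\pi_1(U)$, based at $t=-\epsilon$, and let $V(P)$ be the representation of $\Gamma$ given by \eqref{radon}. Put
\[
\bA(P)=(\gamma-1)V(P),\qquad H=\Z(q)+(\gamma-1)\,\Z(q)[\Gamma].
\]
Then $H$ is a subring of $\Z(q)[\Gamma]$, and $\bA(P)$ is an $H$-module.

\begin{thm}\label{main}
For $P=\cF$, and for every perverse $\F_p$-sheaf $P$, we have
\[
\bA(P)\cong A_\xi(P)\otimes_\Z\Z(q).
\]
In particular $\bA(\cF)$ is free of rank $m$ over $\Z(q)$. The $H$-module $\bA_\cM=\bA(\ic(\overline{X_\mu},\cM))$ is simple, of dimension $\rk\cM$ over $\F_p(q)$, and
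\[
d^p_\cM=[\,\bA(\cF)/p\bA(\cF):\bA_\cM\,].
\]
More generally, if $Q$ is any simple perverse $\F_p$-sheaf with $A_\xi(Q)\neq0$, then $\bA(Q)$ is simple and $[\cF_{\F_p}:Q]=[\bA(\cF)/p\bA(\cF):\bA(Q)]$.
\end{thm}

The ring $H$ does not depend on $p$, and no modular intersection cohomology is needed to compute $\bA_\cM$. Indeed, for $P=\ic(\overline{X_\mu},\cM)$ and general $(b,f)$, the group \eqref{radon} is the finite sum of the $\cM_y\otimes\cK_{f(y)}$ over $y\in X_\mu\cap\rho^{-1}(b)$. For example, if $X_\mu=\{x\}$ then $(\gamma-1)g$ acts on $\bA_\cM$ by $(q-1)q^{w}$, where $w$ is the winding number of $f(x)$ along $g\in\Gamma$.

Call $X_\lambda$ \emph{conical along} $X_\mu$ if some Zariski open set $E\subset X$ is a vector bundle with zero section $E\cap X_\mu\ne\emptyset$, in such a way that $E\cap X_\lambda$ is stable under $\C^*$.

\begin{thm}\label{cone}
We always have
\[
d^p_\cM\ \le\ [\cA(\cF)\otimes\F_p:\pi^*\cM]\ \le\ m/\rk\cM .
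\]
The first inequality is an equality if $X_\lambda$ is conical along $X_\mu$.
\end{thm}

The next theorem needs only the action of $-1\in\C^*$. It applies, for instance, to every conical singularity with constant coefficients.

\begin{thm}\label{parity}
Suppose that a Zariski open set $X'\subset X$ has an algebraic involution $\sigma$ with fixed locus $X'\cap X_\mu\neq\emptyset$. Suppose that $\sigma$ preserves $X'\cap X_\lambda$, and that $\sigma^*\cL^\vee\otimes\Q\cong\cL\otimes\Q$ there. Then
\[
\sum_\cM\rk\cM\cdot d^2_\cM\equiv m\pmod 2 .
\]
In particular, if $m$ is odd then $d^2_\cM\ne0$ for some $\cM$.
\end{thm}

\begin{cor}\label{converse}
Let $Y$ be an irreducible closed cone of dimension $c>0$ in a vector space. Take $\cF=\ic(Y,\Z)$ and $X_\mu=\{0\}$, and write $d^p$ for the decomposition number at $0$.
\begin{enumerate}
\item[i)] If $m=1$ then $d^2=1$, and $d^p=0$ for all odd $p$.
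\item[ii)] If $\cF_{\F_p}$ is simple for all $p$ then $m$ is even, and $m$ is divisible by $4$ when $c$ is even.
\end{enumerate}
\end{cor}

Part ii) is sharp: every even $m\geq 0$ occurs with $c=3$, and every non-negative multiple of $4$ with $c=6$ (\S\ref{sharp}).

\begin{cor}\label{comin}
Let $X$ be a cominuscule flag variety, stratified by its Schubert cells $X_w$. Write $m_{vw}$ and $d^p_{vw}$ for the multiplicity and the decomposition number of $\ic(\overline{X_v},\Z)$ along $X_w$. Then
\[
d^2_{vw}=m_{vw},\qquad d^p_{vw}=\delta_{vw}\quad\text{for odd }p.
\]
Moreover every $\ic(\overline{X_v},\F_2)$ has irreducible characteristic cycle.
\end{cor}

Boe and Fu \cite{BF} computed the $m_{vw}$ in the classical types, so this gives the decomposition matrix of the Lagrangian Grassmannian at $p=2$. For the corresponding $p$-Kazhdan--Lusztig bases in good characteristic, see \cite{Ba}.

\section{Morse groups and the proofs}

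\subsection{The Morse local system:}\label{morse}
A covector $\xi\in T^*_{X_\mu}X$ at a point $x$ is non-degenerate if it lies in the closure of no other conormal bundle. Let $D^b(X;\xi)$ be the localization of the bounded derived category of all sheaves at the morphisms whose cone does not have $\xi$ in its micro-support. We use the following standard facts; see \cite[\S\S4.3, 6.6, 7.5, 10.3]{KS}, \cite{GM} and \cite[\S3]{VW}.
\begin{enumerate}
\item[i)] A $\Lambda$-constructible complex $P$ is isomorphic in $D^b(X;\xi)$ to a constant complex $K_{X_\mu}[s]$, and $K$ is the Morse group $A_\xi(P)$. It is the stalk at $\xi$ of the microlocalization of $P[-s]$ along $X_\mu$. It is also $R\Gamma_{\{\re\ell\ge0\}}(P|_\Sigma[-s])_x$, where $\Sigma$ is a normal slice at $x$ and $\ell$ is holomorphic on $\Sigma$ with $\ell(x)=0$ and $d\ell_x=\xi|_\Sigma$.
\item[ii)] On the non-degenerate covectors this microlocalization has locally constant cohomology. For perverse $P$ over a field it lies in degree $0$. This defines the exact functor $\cA$, and $\cA(\ic(\overline{X_\mu},\cM))=\pi^*\cM$.
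\item[iii)] These constructions commute with extension of scalars. Since every $\cF_{\F_p}$ is perverse, $\cA(\cF)$ is a local system of free $\Z$-modules. Its rank is $m$.
\end{enumerate}

\subsection{Functors preserving multiplicities:}
Call an exact functor $\Psi$ between abelian categories of finite length \emph{separating} if it sends each simple object to a simple object or to zero, and if simple objects with isomorphic non-zero images are isomorphic. In that case
\begin{equation}\label{JH}
[P:Q]=[\Psi P:\Psi Q]\qquad\text{for all simple $Q$ with $\Psi Q\ne0$.}
\end{equation}
Restriction of perverse sheaves to a Zariski open set is separating. So is extension of scalars from a field $k$ to $k(q)$, because a finite-dimensional division algebra over $k$ remains one over $k(q)$. The next example is a version of the Schur functor.

\begin{lem}\label{schur}
Let $k$ be a field. Consider the finite-dimensional $k[\Gamma]$-modules $V$ with $V=V^\gamma\oplus(\gamma-1)V$. They are closed under subquotients, and $V\mapsto(\gamma-1)V$ is a separating functor from them to modules over $k+(\gamma-1)k[\Gamma]$.
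\end{lem}

\begin{proof}
The condition says that $1$ is not a multiple root of the minimal polynomial of $\gamma$, so it passes to subquotients. Moreover $(\gamma-1)V$ is the sum of the primary components on which $\gamma-1$ is invertible. This gives exactness.

If $V$ is simple and $0\neq v\in(\gamma-1)V$, then $(\gamma-1)k[\Gamma]v=(\gamma-1)V$. So $(\gamma-1)V$ is simple or zero. If $V$ and $V'$ are simple and not isomorphic, the density theorem gives $r\in k[\Gamma]$ acting by $1$ on $V$ and by $0$ on $V'$. Then $(\gamma-1)r$ is invertible on $(\gamma-1)V$ and zero on $(\gamma-1)V'$.
\end{proof}

Let $E$ be a vector bundle over a smooth connected variety of dimension $s$. An algebraically constructible complex on $E$ is \emph{monodromic} if its cohomology is locally constant along the $\C^*$-orbits. Its Fourier--Sato transform $\widehat P$ is obtained by pulling back to $\{(e,\eta):\re\langle e,\eta\rangle\le0\}$ and taking the direct image with proper supports to $E^*$. Over any field, the monodromic perverse sheaves are closed under subquotients, and $P\mapsto\widehat P[\rk E]$ is an equivalence between those on $E$ and those on $E^*$; see \cite[\S\S3.7, 10.3]{KS} and \cite{Bry}.

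For monodromic perverse $P$, the complex $\widehat P[-s]$ is therefore a local system $\cG(P)$ on a dense Zariski open subset of $E^*$. The same open set serves for all subquotients of $P$. Shrinking it does not affect multiplicities, since the induced map of fundamental groups is onto.

\begin{lem}\label{fourier}
Over any field the functor $\cG$ is separating.
\end{lem}

\begin{proof}
It is an equivalence followed by restriction to a Zariski open set.
\end{proof}

\subsection{Proof of Theorem \ref{cone}:}
The non-degenerate covectors form a dense Zariski open subset of a vector bundle over $X_\mu$. Thus $\pi$ is onto on fundamental groups and $\pi^*\cM$ is irreducible. Applying $\cA$ to a composition series of $\cF_{\F_p}$ gives the first inequality, and comparing ranks gives the second.

In the conical case we may replace $X$ by $E$. Then $\cF$ is monodromic. For a monodromic complex, microlocalization along the zero section is the Fourier--Sato transform, so $\cA=\cG$. The equality follows from Lemma \ref{fourier} and \eqref{JH}. \qed

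\subsection{Proof of Theorem \ref{main}:}
We first express \eqref{radon} as a Fourier transform. Let $E=B\times(N\oplus\C)$, a vector bundle over $B$ with dual $B\times N'$. Let $E_0=B\times(N\oplus0)$. The map
\[
\iota:X\times\C^*\to E,\qquad(y,u)\mapsto(\rho(y),uy,u),
\]
is a closed embedding into $E\setminus E_0$. It is an affine immersion, so $\iota_!$ is exact on perverse sheaves over a field \cite[4.1.3]{BBD}. Put
\[
C(P)=\iota_!(P\boxtimes\cK^{-1}[1]).
\]
This complex is monodromic.

The pairing of $\iota(y,u)$ with $f\in N'$ is $uf(y)$. To compute the transform of $C(P)$, first integrate $\cK^{-1}[1]$ over $\{u\ne0:\re(uf(y))\le0\}$. Where $f(y)=0$ this set is $\C^*$ and the result is zero, because $q-1$ is a unit. Where $f(y)\ne0$, the substitution $u'=uf(y)$ identifies the set with a fixed closed half-plane minus the origin, and the result is $f^*\cK$. Thus the transform of $C(P)$ is the complex on $B\times N'$ formed by the
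\[
R\Gamma_c\big(\rho^{-1}(b)\setminus f^{-1}(0);P\otimes f^*\cK\big).
\]
For a perverse $\F_p$-sheaf $P$ and $(b,f)\in U$, it follows that this complex lies in degree $-s$, and that
\begin{equation}\label{VG}
V(P)=\cG(C(P)).
\end{equation}
In particular $V$ is exact on perverse $\F_p$-sheaves. Taking $P=\cF_{\F_p}$ for all $p$, we see by universal coefficients that $V(\cF)$ is free over $\Z(q)$, with reduction $V(\cF_{\F_p})$.

\begin{lem}\label{summand}
Let $P$ be $\cF$ or a perverse $\F_p$-sheaf. Then
\[
V(P)=V(P)^\gamma\oplus\bA(P),\qquad\bA(P)\cong A_\xi(P)\otimes\Z(q).
\]
\end{lem}

\begin{proof}
Let $P'$ be the restriction of $P[-s]$ to $\rho^{-1}(\rho(x))$, viewed as a complex on $N$. Put $G=R\ell_!P'$. By the projection formula, the group \eqref{radon} at $(\rho(x),\ell-t)$ is
\[
H^0_c(\C\setminus\{t\};G\otimes\cK^t),
\]
where $\cK^t$ is the pullback of $\cK$ under $u\mapsto u-t$.

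We claim that the complex $R\Gamma_{\{\re u\ge0\}}(G)_0$ of vanishing cycles of $G$ is $A_\xi(P)$. Extend $P'$ by zero to the projective completion $\overline N$. Choose a Whitney stratification of $\overline N$ compatible with $\{x\}$, the hyperplane at infinity and the sets $X_\nu\cap\rho^{-1}(\rho(x))$. Let $L_u\subset\overline N$ be the closure of $\ell^{-1}(u)$. Then $G$ is the direct image of the pullback of $P'$ under the proper map
\[
\{(y,u)\in\overline N\times\C:y\in L_u\}\to\C.
\]
By Bertini's theorem the general hyperplane $L_0$ through $x$ is transverse to all strata other than $\{x\}$. Our map is therefore a stratified submersion along $L_0\setminus\{x\}$. Its vanishing cycles are supported at $x$, where they equal $A_\xi(P)$ by \S\ref{morse} i). Proper base change proves the claim. Let $T$ be the resulting monodromy operator on $A_\xi(P)$. It is defined over $\Z$ or $\F_p$, and so does not involve $q$.

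Let $D$ be a small closed disc about $0$, such that $G$ is locally constant on $D\setminus\{0\}$. Let $t\ne0$ lie in its interior. With coefficients in $G\otimes\cK^t$ there is a distinguished triangle
\[
R\Gamma_c(\C\setminus D)\to R\Gamma_c(\C\setminus\{t\})\to R\Gamma_c(D\setminus\{t\})\xrightarrow{[1]}.
\]
The first term is locally constant as $t$ varies over the whole interior of $D$, so $\gamma$ acts trivially on its cohomology. The complement in $D$ of the segment $[0,t]$ is homeomorphic to $S^1\times(0,1]$, on which locally constant complexes have no compactly supported cohomology. Hence the third term is
\[
R\Gamma_c([0,t);G\otimes\cK^t)=\mathrm{Cone}(G_0\to G_t)[-1]\otimes\cK_{-t}\cong A_\xi(P)\otimes\Z(q),
\]
and $\gamma$ acts on it by $qT$. We obtain a $\gamma$-equivariant exact sequence
\[
J^0\to V(P)\xrightarrow{r}A_\xi(P)\otimes\Z(q)\to J^1
\]
with trivial action on $J^0$ and $J^1$.

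The polynomial $\det(qT-1)$ has constant term $\pm1$, so $\gamma-1$ is invertible on the third term of this sequence. It follows that $r$ is onto with kernel $V(P)^\gamma$, and that it maps $(\gamma-1)V(P)$ onto its target. If $r((\gamma-1)v)=0$ then $r(v)=0$, and so $(\gamma-1)v=0$. Thus $r$ restricts to an isomorphism on $(\gamma-1)V(P)$.
\end{proof}

We now show that $\bA$ is a separating functor from perverse $\F_p$-sheaves to $H$-modules. It is exact by \eqref{VG} and Lemmas \ref{schur} and \ref{summand}.

Let $Q$ be simple. Then $Q\boxtimes\cK^{-1}[1]$ is simple over $\F_p(q)$. So $C(Q)$ has exactly one composition factor not supported on $E_0$, namely
\[
Q^\sharp=\iota_{!*}(Q\boxtimes\cK^{-1}[1]),
\]
and $Q^\sharp$ determines $Q$. The transform of a complex supported on $E_0$ is pulled back along $E^*\to E_0^*$ \cite[\S3.7]{KS}. This map forgets the constant term of $f$, so it contracts the loop $\gamma$ to a point. Hence $\gamma$ acts trivially on $\cG$ of each of the other composition factors, and by exactness
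\[
\bA(Q)\cong(\gamma-1)\cG(Q^\sharp).
\]
Lemmas \ref{schur} and \ref{fourier} now show that $\bA$ is separating.

Since $\bA(\cF)$ is a direct summand of $V(\cF)$, its reduction modulo $p$ is $\bA(\cF_{\F_p})$. The last assertion of the theorem follows from \eqref{JH}. The formula for $d^p_\cM$ is the case $Q=\ic(\overline{X_\mu},\cM)$, for which $A_\xi(Q)=\cM_x$. \qed

\subsection{Proof of Theorem \ref{parity}:}
Replace $X$ by $X'$, and write $S=X_\mu$. Let $\omega$ be the dualizing complex, let $\DD=R\mathcal{H}om(-,\omega)$, and put $P^\dagger=\sigma^*\DD P$. We work over $k=\overline{\F}_2$. The left side of the congruence is the total rank of the composition factors of $\cF_k$ supported on $S$.

\smallskip
\noindent\emph{Step 1: duality permutes the composition factors.}
By hypothesis $\cF_\Q\cong\cF_\Q^\dagger$. A multiple of this isomorphism comes from a morphism $\cF\to\cF^\dagger$, whose cone has finite stalks. The reduction modulo $2$ of such a cone has class zero in the Grothendieck group, as one checks by d\'evissage to a sheaf killed by a prime. Therefore $Q\mapsto Q^\dagger$ permutes the composition factors of $\cF_k$ and preserves their multiplicities.

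\smallskip
\noindent\emph{Step 2: a perfect pairing.}
Fix a non-degenerate covector $\xi$ at $x\in S$. Choose coordinates $(y,z)\in\C^s\times\C^r$ centred at $x$ with $\sigma(y,z)=(y,-z)$, and regard $\xi$ as a linear form in $z$. Near $x$ put
\[
Z=\{\re\xi(z)\ge|z|^2\},\qquad\Phi(P)=H^{-s}(R\Gamma_ZP)_x .
\]
Since $Z\cap\sigma Z=S$, evaluation $P\otimes\DD P\to\omega$ gives a pairing
\begin{equation}\label{pair}
\Phi(P)\otimes\Phi(P^\dagger)\to H^{-2s}(R\Gamma_S\omega)_x=k.
\end{equation}
Equivalently, it gives a natural transformation $\Phi(P)\to\Phi(P^\dagger)^*$, defined for all bounded complexes of sheaves $P$.

The function defining $Z$ has differential $\re\xi$ at $x$. Both $\DD$ and $\sigma^*$ exchange $\xi$ and $-\xi$ in estimates of the micro-support (for $\DD$ see \cite[Proposition 5.4.14]{KS}). Hence both functors factor through $D^b(X;\xi)$. If $P$ is perverse, \S\ref{morse} allows us to replace it by $K_S[s]$, where $K=A_\xi(P)$ is a finite-dimensional vector space. Then \eqref{pair} is the evaluation $K\otimes K^*\to k$. So for perverse $P$ we have $\Phi(P)\cong A_\xi(P)$, and \eqref{pair} is perfect.

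Now $m=\sum_Q[\cF_k:Q]\dim\Phi(Q)$. By Steps 1 and 2, the pairs $\{Q,Q^\dagger\}$ with $Q\not\cong Q^\dagger$ contribute even numbers. It remains to prove that $\dim\Phi(Q)$ is even if $Q\cong Q^\dagger$ is simple and not supported on $S$.

\smallskip
\noindent\emph{Step 3: the form is alternating.}
An isomorphism $Q\cong Q^\dagger$ gives a morphism $\beta:Q\otimes\sigma^*Q\to\omega$. By Step 2 it induces a non-degenerate bilinear form $\langle\ ,\ \rangle$ on $\Phi(Q)$. We show that $\langle v,v\rangle=0$ for all $v$.

For a bounded complex of sheaves $P$, interchanging the factors makes $\mathrm{Nm}(P)=P\otimes\sigma^*P$ a complex of $\Z/2$-equivariant sheaves. As $k$ is a field, this construction preserves quasi-isomorphisms. It therefore defines a non-additive functor $\mathrm{Nm}$ from the derived category to the equivariant derived category. This functor commutes with restriction to $\sigma$-stable subspaces. It preserves the zero object, hence also zero morphisms.

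The group $\Hom(\mathrm{Nm}(Q),\omega[i])\cong\Hom(Q,Q[i])$ is zero for $i<0$ and is $k$ for $i=0$. In characteristic $2$ the group $\Z/2$ acts trivially on a line. The Hochschild--Serre spectral sequence thus lifts $\beta$ to an equivariant morphism.

Represent $v\in\Phi(Q)$ by a morphism $v:k_Z[s]\to Q$ on a small $\sigma$-stable ball about $x$. On this ball we get an equivariant morphism
\[
\beta\circ\mathrm{Nm}(v):\ k_S[2s]=\mathrm{Nm}(k_Z[s])\longrightarrow\omega=k[2s+2r].
\]
Such morphisms form a line spanned by the equivariant Thom class $\theta$ of $S$. Forgetting the equivariance shows that
\[
\beta\circ\mathrm{Nm}(v)=\langle v,v\rangle\,\theta .
\]
Restrict this identity to the fixed point $x$. The restriction of $v$ lies in $H^{-s}(Q_x)$, which vanishes by the support condition for intersection cohomology. So the left side restricts to zero. The class $\theta$ restricts to the Euler class of $2r$ copies of the real sign representation. This is $w^{2r}\ne0$ in $H^*(\Z/2;k)=k[w]$. Hence $\langle v,v\rangle=0$.

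Thus $\Phi(Q)$ carries a non-degenerate alternating form, and its dimension is even. \qed

\subsection{Proof of Corollary \ref{converse}:}\label{pfconverse}
Write $\cA=\cA(\cF)$. The skyscraper sheaf at $0$ has trivial Morse local system. So by Lemma \ref{fourier}, whenever $\cF_k$ is simple and $m>0$, the local system $\cA\otimes k$ is irreducible and non-trivial. This applies in particular to $k=\Q$ and $k=\C$.

If $m=1$, the monodromy group of $\cA$ is therefore $\{\pm1\}$. It becomes trivial modulo $p$ exactly when $p=2$, and i) follows from Theorem \ref{cone}.

In ii), $m$ is even by Theorem \ref{parity}. Suppose that $c$ is even and $m>0$. Let $W$ be the projectivization of $Y$, and let $W_\xi$ be its section by a general hyperplane $\xi=0$. The complex link $Y\cap\xi^{-1}(-1)$ is isomorphic to $W\setminus W_\xi$. With rational coefficients, the triangle defining the Morse group and the Gysin sequence give exact sequences
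\begin{gather*}
H^{-1}(\cF_\Q)_0\to IH^{c-1}(W\setminus W_\xi)\to\cA_\xi\otimes\Q\to0,\\
IH^{c-1}(W)\to IH^{c-1}(W\setminus W_\xi)\to IH^{c-2}(W_\xi)\to IH^c(W).
\end{gather*}
These are sequences of local systems on a Zariski open set of covectors, and their outer terms are constant. So $\cA\otimes\Q$ is the unique non-trivial composition factor of the local system $\cH$ formed by the $IH^{c-2}(W_\xi)$.

After shrinking the open set, $\cH$ is a polarizable variation of Hodge structure of weight $c-2$ \cite{Sa}. It is semisimple, and its invariants form a subvariation \cite[\S7]{Sc}. The quotient $\cA\otimes\Q$ is therefore a polarizable variation of even weight. Its polarization is a symmetric form, of signature $(a,b)$ say. By the Hodge--Riemann relations and the symmetry $h^{i,j}=h^{j,i}$, one of $a$ and $b$ is even.

Scale the form so that its values on the lattice $\cA$ generate $\Z$. Its radical modulo $p$ is a proper sub-local system of the irreducible $\cA\otimes\F_p$, and so vanishes. The form is thus unimodular. The map $v\mapsto(v,v)\bmod2$ is an invariant linear form on the irreducible non-trivial local system $\cA\otimes\F_2$, so it vanishes too. The form is thus even. Hence $a\equiv b\pmod8$ by \cite[Chapter V]{Se}. Both $a$ and $b$ are then even, and $m=a+b$ is divisible by $4$. \qed

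\subsection{Proof of Corollary \ref{comin}:}
Let $w<v$, and let $x\in X_w$ be the point fixed by the maximal torus. Its stabilizer is a parabolic subgroup with abelian nilradical $\mathfrak u\cong T^*_xX$. Let $L$ be the Levi factor containing the torus. The opposite cell through $x$ is a vector space on which the centre of $L$ acts by scalars. It meets $\overline{X_v}$ in an irreducible cone $Y$, and $X_w\times Y$ is an open neighbourhood of $X_w$ in $\overline{X_v}$. So $m_{vw}$ and $d^p_{vw}$ are the numbers attached to $Y$.

The Borel subgroup defining the cells meets $L$ in a Borel subgroup $B_L$. This group has finitely many orbits on $\mathfrak u$, since a Borel subgroup has finitely many orbits on an abelian ideal in its nilradical \cite{R}. Hence $B_L$ has a dense orbit in the conormal space to $X_w$ at $x$. The Morse local system on this space is $B_L$-equivariant. Its monodromy therefore factors through the component group of a closed subgroup of $B_L$, which is abelian. Over $\C$ this local system is irreducible or zero, by \S\ref{pfconverse}. Thus $m_{vw}\le1$, and the formulas follow from Corollary \ref{converse} i) and Theorem \ref{cone}.

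Let $m'_{uw}$ be the multiplicities of $\ic(\overline{X_u},\F_2)$. Exactness of $\cA$ gives $m_{vw}=\sum_ud^2_{vu}m'_{uw}$. Since $(d^2_{vw})=(m_{vw})$ is unitriangular, $(m'_{uw})$ is the identity matrix. \qed

\section{Examples}

In these examples the coefficients are constant and $X_\mu$ is a point.

\subsection{Cones over curves:}
Let $Y$ be the cone over a smooth connected projective curve of degree $n\ge2$. The monodromy group of a general hyperplane section is $S_n$. By \S\ref{pfconverse}, $\cA(\cF)\otimes\Q$ is its reflection representation. The bound of \cite{VW} is $d^p\le n-1$. Theorem \ref{cone} gives the true value, which is $1$ if $p\mid n$ and $0$ otherwise.

\subsection{The Kashiwara--Saito singularity:}
This is the cone of quadruples $(M_i)_{i\in\Z/4}$ of $2\times2$ matrices with $\det M_i=0$ and $M_iM_{i+1}=0$. It has $m=1$ \cite[\S3]{Bra}. Corollary \ref{converse} gives $d^2=1$, and $d^p=0$ for odd $p$. So the exceptional behaviour at the prime $2$ found in \cite{W2} is forced by the characteristic cycle. The same applies to the quadric cone in the flag variety of type $B_2$.

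\subsection{Kleinian singularities:}\label{klein}
The surface $xy=z^n$ with $n\ge2$ has $m=1$, since it is rationally smooth and its complex link is an annulus. One has $d^p=1$ if $p\mid n$, and $d^p=0$ otherwise \cite{J1}.

Let $n$ be odd. The inequality of Theorem \ref{cone}, applied to a prime dividing $n$, shows that $\cA(\cF)$ is trivial. Yet $d^2=0$. So neither the equality in Theorem \ref{cone} nor the congruence in Theorem \ref{parity} holds without a hypothesis. The case $n=3$ occurs in the flag variety of type $G_2$ \cite[\S2]{Bra}. Letting $n$ vary, we see that the monodromy of the Morse local system does not determine the $d^p$. Further operators, such as those of Theorem \ref{main}, are needed.

\subsection{Sharpness of Corollary \ref{converse}:}\label{sharp}
For $g\ge0$ let $Y_g$ be the cone over $W=\mathbb P^1\times\mathbb P^1$, embedded by $\mathcal O(2,g+1)$. A general hyperplane section has genus $g$. Its first cohomology has no monodromy invariants, because $H^1(W)=0$. Hence $m=2g$ by \S\ref{pfconverse}.

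The Gysin sequence embeds $H^3(Y_g\setminus\{0\};\Z)$ in $H^2(W;\Z)$, so this group is torsion-free. Let $j$ be the inclusion of $Y_g\setminus\{0\}$. Then the truncation in $\cF=\tau_{<0}(Rj_*\Z[3])$ commutes with reduction modulo $p$, and every $\cF_{\F_p}$ is simple.

Intersection cohomology over a field and the Fourier transform commute with external products. So $Y_g\times Y_1$ is a cone of dimension $6$ with $m=4g$, and again all reductions are simple.

\subsection{Arbitrary decomposition numbers:}
Let $m\ge1$, and let integers $0\le e_p\le m$ be given, almost all zero. We construct an irreducible surface with multiplicity $m$ and with $d^p=e_p$ for all $p$.

For $1\le i\le m$ let $n_i$ be the product of the primes $p$ with $e_p\ge i$. Put
\[
\widetilde Y=\Big\{xy=\prod_{i=1}^m(z-i)^{n_i}\Big\},\qquad y_i=(0,0,i).
\]
Let $I$ be the ideal of functions on $\widetilde Y$ which vanish at every $y_i$, and vanish to second order at those $y_i$ with $n_i=1$. Let $Y=\operatorname{Spec}(\C+I)$, embedded in a vector space by generators lying in $I$. The finite map $\widetilde Y\to Y$ sends the $y_i$ to $0$ and is an isomorphism elsewhere. With any coefficients, $\ic(Y)$ is therefore the direct image of $\ic(\widetilde Y)$.

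A general linear function on $Y$ has general linear part at $y_i$ if $n_i>1$, and a non-degenerate critical point there if $n_i=1$. In both cases its Milnor fibre is an annulus. So the Morse group at $0$ has rank $m$. By \S\ref{klein},
\[
d^p=\#\{i:p\mid n_i\}=e_p.
\]
Thus for general singularities the rank of the Morse group imposes no condition beyond $d^p\le m$, whereas its structure as an $H$-module determines every $d^p$.

\end{document}
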